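\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\var}{\varepsilon}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Zassenhaus Conjecture and direct products]{Zassenhaus Conjecture on torsion units is not preserved by direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 16S34, 20C10}

\begin{document}

\begin{abstract}
A finite group $G$ satisfies the Zassenhaus Conjecture if each torsion unit of augmentation $1$ of $\Z G$ is conjugate in $\Q G$ to a group element.
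We determine the finite groups $H$ such that the conjecture holds for $G\times H$ whenever it holds for $G$: they are exactly the elementary abelian $2$-groups.
In particular, there is a solvable group $G$ which satisfies the conjecture while $G\times C_3$ does not.
The same groups show that, for every $n\ge 3$, the conjecture for $\Z G$ does not imply its analogue for $\Z[\zeta_n]G$.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$, we write $\V(\Z G)$ for the group of units of $\Z G$ whose coefficients add up to $1$. Two such units are \emph{rationally conjugate} when a unit of $\Q G$ conjugates one to the other. Much of the work on their torsion has been motivated by the following statement \cite{Zas}.

\begin{quote}
\textbf{Zassenhaus Conjecture for $G$:} Each element of finite order of $\V(\Z G)$ is rationally conjugate to some element of $G$.
\end{quote}

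It is true for nilpotent groups \cite{Wei}, for cyclic-by-abelian groups \cite{CMR}, and for $\SL(2,p)$ and $\SL(2,p^2)$ \cite{RS}. Eisele and Margolis showed that it fails for some metabelian groups \cite{EM}. Thus one would like to understand the class of groups which satisfy it. This class is closed under direct factors, but not under subgroups or extensions \cite{BKS}. The following question has remained open, even for $H$ cyclic.

\begin{quote}
\textbf{Direct Product Problem:} If the Zassenhaus Conjecture holds for $G$ and for $H$, does it hold for $G\times H$?
\end{quote}

As far as we know, all the previous results are positive. H\"ofert settled the case where $H$ is an elementary abelian $2$-group \cite{Hof}, and Hertweck the case where $H$ is nilpotent of order coprime with $|G|$ \cite[Proposition~8.1]{Her08}. B\"achle, Kimmerle and Serrano treated certain products of Sylow-by-abelian groups, and products of an abelian group with certain Frobenius groups or with most groups of order at most $95$ \cite{BKS}.

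We answer the problem in the negative.

\begin{theorem}\label{main}
Let $r$ be an odd prime or $4$. There is a finite solvable group $G$ such that the Zassenhaus Conjecture holds for $G$ and fails for $G\times H$ for every finite group $H$ having an element of order $r$.
\end{theorem}

A group without elements of order $4$ or of odd prime order is an elementary abelian $2$-group. Hence H\"ofert's theorem cannot be extended to any other group:

\begin{theorem}\label{classification}
The following are equivalent for a finite group $H$.
\begin{enumerate}
\item The Zassenhaus Conjecture holds for $G\times H$ whenever it holds for $G$.
\item $H$ is an elementary abelian $2$-group.
\end{enumerate}
\end{theorem}

Products with abelian groups are closely related to the analogue of the conjecture over rings of algebraic integers, see \cite[Proposition~8.2]{Her08} and \cite[Section~5]{BKS}. Our groups separate that analogue from the original conjecture. Let $\zeta_n$ be a complex primitive $n$-th root of unity.

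\begin{theorem}\label{cyclotomic}
For every $n\ge 3$ there is a finite solvable group $G$ satisfying the Zassenhaus Conjecture such that $\Z[\zeta_n]G$ has a torsion unit of augmentation $1$ which is not conjugate in $\C G$ to an element of $G$.
\end{theorem}

To prove the conjecture for $G$ we use the idea with which del R\'io and Serrano handled $\SL(2,q)$ in \cite{RS}, building on \cite{MRS}. One compares a unit with a group element having the same proper powers. The difference of their values at a suitable character is divisible by some integer, and a non-zero multiple of that integer does not fit in the eigenvalues available. Here the characters are ordinary characters of a centralizer instead of Brauer characters, and the divisibility comes from character values and from a power congruence.

We design $G$ so that in one case this argument succeeds with almost no margin. For $r$ odd, divisibility by $r$ forces $r-1$ eigenvalues to move together. In $G\times C_r$ only divisibility by $\zeta_r-1$ survives, and one eigenvalue can move alone. To turn this into a unit we follow the local-global approach of Cliff and Weiss \cite{CW} and of Eisele and Margolis \cite{EM}.

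Section~\ref{SecNT} contains three arithmetical lemmas. In Section~\ref{SecGT} we recall the known results that we need and define $G$. The conjecture for $G$ is proved in Section~\ref{SecZC}, and the unit is constructed in Section~\ref{SecProof}.

\section{Number theoretical preliminaries}\label{SecNT}

For an odd prime $p$ and an even integer $n\ge 2p$ we set
$$M_{p,n}=\sum_{j\equiv \frac n2 \bmod 2p}\binom nj,\qquad m_{p,n}=\sum_{j\equiv \frac n2+p \bmod 2p}\binom nj\qquad\text{and}\qquad \kappa(p,n)=\frac{M_{p,n}}{m_{p,n}}.$$
The first lemma is a special case of a theorem of Griggs \cite{Gri}. We include the short proof.

\begin{lemma}\label{Griggs}
Let $g_1,\dots,g_n$ be generators of $\Z/2p\Z$ and let $z\in\Z/2p\Z$. The number of subsets $I$ of $\{1,\dots,n\}$ with $\sum_{i\in I}g_i=z$ lies between $m_{p,n}$ and $M_{p,n}$.
\end{lemma}

\begin{proof}
For $0\le h\le n$ and $X\subseteq\Z/2p\Z$, let $f_h(X)$ be the number of subsets of $\{1,\dots,h\}$ with sum in $X$. Let $S(h,k)$ be the maximum of $f_h(X)$ for $|X|=k$. It is a concave function of $k$. We have
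$$f_h(X)=f_{h-1}\big(X\cup(X-g_h)\big)+f_{h-1}\big(X\cap(X-g_h)\big),$$
and $X\ne X-g_h$ if $0<|X|<2p$. By concavity, $S(h,k)\le S(h-1,k+1)+S(h-1,k-1)$ for $0<k<2p$.

Let $S'(h,k)$ be the sum of the $\binom hj$ with $j$ congruent modulo $2p$ to an integer in $\left(\frac{h-k}2,\frac{h+k}2\right]$. Then $S'$ satisfies the same recursion with equality, and it agrees with $S$ if $h=0$, $k=0$ or $k=2p$. Thus $S\le S'$. The lemma follows by taking $h=n$ and $k=1,\,2p-1$.
\end{proof}

\begin{lemma}\label{Dense}
For fixed $p$ we have $\lim_{n\to\infty}\kappa(p,n)=1$. Moreover, every non-empty open subinterval of $(1,\infty)$ contains numbers $\kappa(p,n)$ with $p$ arbitrarily large.
\end{lemma}

\begin{proof}
By Fourier inversion,
$$\kappa(p,n)=\frac{\sum_{|j|<p}\cos^n(\pi j/2p)}{\sum_{|j|<p}(-1)^j\cos^n(\pi j/2p)},$$
which gives the first statement. Fix $\tau>0$ and let $p\to\infty$ with $n\pi^2/8p^2\to\tau$. Since $\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$, dominated convergence and the Jacobi triple product show that $\kappa(p,n)$ tends to
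$$\frac{\sum_{j\in\Z}e^{-\tau j^2}}{\sum_{j\in\Z}(-1)^je^{-\tau j^2}}=\prod_{j\ge1}\left(\frac{1+e^{-(2j-1)\tau}}{1-e^{-(2j-1)\tau}}\right)^2.$$
This continuous function of $\tau$ takes every value in $(1,\infty)$.
\end{proof}

\begin{lemma}\label{Separate}
Let $S$ be a finite group and let $\ell$ be a sufficiently large prime. For every $\F_\ell S$-module $V$ and every $v\in V$ there is a linear form $\mu$ on $V$, invariant under the stabilizer of $v$, such that $\mu(sv)\ne\mu(v)$ whenever $s\in S$ and $sv\ne v$.
\end{lemma}

\begin{proof}
For $B\le S$ and $s\in S$ let $\widehat B=\frac1{|B|}\sum_{b\in B}b$ and $\alpha=(s-1)\widehat B$. Acting on $\Q S$ from the left, $s$ is an isometry and $\widehat B$ is an orthogonal projection. So $\widehat Bsa=a=\widehat Ba$ implies $sa=a$. Hence $\alpha$ and $\widehat B\alpha$ have the same right annihilator, and therefore $\alpha=\gamma\widehat B\alpha$ for some $\gamma\in\Q S$.

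Take $\ell>|S|$ not dividing the denominators of these finitely many elements $\gamma$, and let $B$ be the stabilizer of $v$. Then $\widehat B(sv-v)\ne0$ whenever $sv\ne v$. There are fewer than $\ell$ such vectors, so some linear form $\mu_0$ vanishes at none of them. Take $\mu=\mu_0\circ\widehat B$.
\end{proof}

\section{Group theoretical preliminaries}\label{SecGT}

For a prime $w$ we write $\Z_w$ for the $w$-adic integers and $g_w$ for the $w$-part of a torsion element $g$. The partial augmentation $\var_g(a)$ is the sum of the coefficients of $a$ on the conjugacy class $g^G$, and $\sum_{g^G}$ is a sum over representatives of the classes. The zero function counts as a character.

In the following list $G$ is any finite group and $u$ is a torsion element of $\V(\Z G)$.

\begin{enumerate}[(A)]
\item\label{Orders} The order of $u$ divides the exponent of $G$, and $\var_1(u)=0$ if $u\ne1$. If $\var_g(u)\ne0$ then $|g|$ divides $|u|$. See \cite[Section~2]{BKS} and \cite[Theorem~2.3]{Her07}.

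\item\label{MRSW} \cite[Theorem~2.5]{MRSW} The unit $u$ is rationally conjugate to an element of $G$ exactly when all its powers have non-negative partial augmentations.

\item\label{Congruence} If $s$ is a prime then $\var_g(u^s)\equiv\sum_{h^G,\,h^s\in g^G}\var_h(u) \bmod s$. See \cite[Section~1]{MR}.

\item\label{pAdic} (Hertweck, see \cite{Mar} and \cite[Lemma~2.2]{Her08}.) If $G$ has a normal Sylow $w$-subgroup then $u_w$ is conjugate in $\Z_wG$ to some $a\in G$, and $\var_g(u)=0$ unless $g_w\in a^G$.

\item\label{Double} Let $R$ be a domain of characteristic $0$, let $v\in RG$ with $v^n=1$ and let $\GEN z$ be cyclic of order $n$. Then $\GEN z\times G$ acts on $RG$ by $(z^i,g)a=v^iag^{-1}$, with character $(z^i,g)\mapsto|C_G(g)|\var_g(v^i)$ \cite[Lemma~1]{Wei}. We call these the module and the character of $v$. As the character of $u$ is rational, $\var_{g^i}(u^i)=\var_g(u)$ for $i$ coprime with $|G|$.

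\item\label{Brauer} \cite[Section~II.12]{Lan}, \cite{Bro} Let $M$ be a $\Z_wG$-lattice with a basis permuted by a Sylow $w$-subgroup $P$, and let $g\in P$. The Brauer quotient $M(\GEN g)$ is an $\F_wC_G(g)$-module whose Brauer character at a $w$-regular element $h$ is the trace of $gh$ on $M$. Its restriction to $C_P(g)$ is the permutation module on the basis elements fixed by $g$.

\item\label{Robinson} \cite{Rob} If the restriction of a simple $\F_wG$-module to a subgroup $\Delta$ contains a non-zero free submodule, then its projective cover over $\Z_wG$ is a direct summand of $\Ind_\Delta^G\Z_w$.

\item\label{Strong} \cite[\S51]{CR} Let $\mathcal A$ be a finite dimensional semisimple $\Q$-algebra. The reduced norm maps the units of $\Q_w\otimes\mathcal A$ onto those of its center. If no simple component of $\mathcal A$ is a totally definite quaternion algebra, then the group of elements of reduced norm $1$ of $\mathcal A$ is dense in the corresponding group over the finite adeles.
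\end{enumerate}

From now on $r$ is an odd prime or $4$, and we construct the group of Theorem~\ref{main}. Let $w$ be a prime not dividing the order of the following group $F$.
\begin{itemize}
\item If $r$ is odd, $F=\mathrm{AGL}(1,r)$ and $U_w$ consists of the vectors with sum zero in the permutation module $\F_w^r$.
\item If $r=4$, $F$ is the quaternion group of order $8$, $J$ is its involution, and $U_w=\F_w^2$ via an embedding $F\le\SL(2,w)$.
\end{itemize}
Fix $y\in F$ of order $r$. The non-trivial powers of $y$ fix no non-zero vector of $U_w$ or of its dual $U_w^*$. Each $k\in F$ of order $r$ is conjugate to all the generators of $\GEN k$, and $k^2$ generates $F'$, which has prime order.

Let $\ell\equiv3\bmod4$ and $q$ be different primes not dividing $|F|$. We define two symplectic $F$-modules. The first is $V_q=U_q\oplus U_q^*$. If $r$ is odd then $V_\ell=U_\ell\oplus U_\ell^*$. If $r=4$ then $V_\ell$ is the orthogonal sum of $U_\ell$ and three planes, on which $F$ acts by its three non-trivial linear characters. For $w\in\{\ell,q\}$ let $E_w=V_w\times\F_w$ be the extraspecial group with product $(v,a)(v',a')=(v+v',a+a'+\frac12\GEN{v,v'})$, on which $F$ acts through the first coordinate.

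Each faithful irreducible representation of $E_\ell$ extends to $E_\ell\rtimes F$. We describe the character $\omega$ of $F$ afforded by one such extension.

For a module $U\oplus U^*$ the Schr\"odinger model gives the permutation character of $F$ on $U$. So for $r$ odd we take $\omega(k)=|C_{U_\ell}(k)|$. For $r=4$ we take the product of three such permutation characters and a character $\omega_0$ coming from $U_\ell$. The operators of the elements $(v,0)$, with $v\in U_\ell$, form a basis of the matrix algebra which is permuted by $F$. Hence $|\omega_0(k)|^2=|C_{U_\ell}(k)|$, and so $\omega_0(k)=\pm1$ for $k\ne1$. Moreover $\omega_0(J)\equiv\omega_0(1)=\ell\bmod4$. Therefore, if $|k|=r$,
\begin{equation}\label{Omega}
\begin{array}{llll}
\omega(1)=\ell^{r-1},&\omega(k)=1,&&\text{if $r$ is odd;}\\
\omega(1)=\ell^4,&\omega(k)=\pm\ell,&\omega(J)=-\ell^3,&\text{if }r=4.
\end{array}
\end{equation}
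As $\omega$ is rational, Galois conjugation shows that the same $\omega$ serves for all the faithful irreducible representations. Set
$$(\beta,d)=\left(\frac{\ell^{r-1}-1}r,\ \ell\right)\text{ if $r$ is odd},\qquad(\beta,d)=\left(\frac{\ell^3}4,\ \ell^3\right)\text{ if }r=4.$$
The character $\omega$ never vanishes, and $d$ divides $\omega(k)$ unless $|k|=r$. If $|k|=r$, every $r$-th root of unity is an eigenvalue of $k$ in this representation, and the multiplicities are
\begin{equation}\label{Mult}
\begin{array}{ll}
\beta+1\text{ for }1\text{, and }\beta\text{ for the others,}&\text{if $r$ is odd;}\\[2pt]
\frac{\ell^4-\ell^3\pm2\ell}4<\beta\ell\text{ for }1\text{ and }-1\text{, and }\frac{\ell^4+\ell^3}4\ge(\beta+1)\ell\text{ for }\pm\zeta_4,&\text{if }r=4.
\end{array}
\end{equation}

We now fix the parameters. First take $\ell$ so large that Lemma~\ref{Separate} holds for $S=C_2\times F$ and
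\begin{equation}\label{Large}
\beta d>2|F|^2\omega(1).
\end{equation}
In particular $\beta>2|F|^2$. Fix $q$ as above. By Lemma~\ref{Dense} there are a prime $p\nmid\ell q|F|$ and even integers $n_p\ge2p$ and $n_q\ge2q$ such that, with $\kappa=\kappa(p,n_p)$,
\begin{equation}\label{Window}
\beta<\kappa-1<\beta+1\qquad\text{and}\qquad\kappa(q,n_q)-1<\frac1{r^2|F||V_\ell|^2|V_q|^2}.
\end{equation}
Let $N=N_p\times N_\ell\times N_q$, where
$$N_p=\F_p^{n_p},\qquad N_\ell=E_\ell\times E_\ell,\qquad N_q=E_q\times E_q\times\F_q^{n_q}.$$
The group $F$ acts on the four extraspecial factors as above and trivially on the others, so it centralizes $Z(N)$. For $w\in\{\ell,q\}$ let $Y_w=Z(E_w\times E_w)$.

By a \emph{basic involution} we mean an automorphism of $N$ which changes the sign of one coordinate of $\F_p^{n_p}$ or $\F_q^{n_q}$, or interchanges the two copies of $E_\ell$, or interchanges those of $E_q$. They generate an elementary abelian $2$-group $\widehat T$ commuting with $F$. Its elements are \emph{even} or \emph{odd} according to their number of basic factors. Let $T$ be the subgroup of even elements and set
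$$K=T\times F\qquad\text{and}\qquad G=N\rtimes K.$$
Thus $G$ is solvable and $N$ is a normal nilpotent Hall subgroup of exponent $p\ell q$.

For a torsion element $g$ we write $g=g_Ng_K$ with $g_N=g_pg_\ell g_q$. For $x\in N$, let $x'$ be obtained from $x$ by changing the sign of the first coordinate of $x_p$. We call $x$ \emph{reduced} if each of its four extraspecial components is central or of the form $(v,0)$.

\begin{proposition}\label{Easy}
Every class of $N$ contains exactly one reduced element. Moreover, the following hold, where $x\in N$ is reduced and $L=C_K(x)$.
\begin{enumerate}
\item\label{Classes} $C_G(x)=C_N(x)L$, and $k\mapsto xk$ induces a bijection from the classes of $L$ to the classes $g^G$ with $g_N\in x^G$.
\item\label{Noncentral} If $x_q\notin Z(N)$ then $C_K(x_q)$ is abelian and none of its elements has $F$-component of order $r$.
\item\label{Fusion} If $L$ is not abelian then elements of $L$ conjugate in $K$ are conjugate in $L$.
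\item\label{Factor} Let $X$ be a complex module for $N_\ell\rtimes F$ on which $Y_\ell$ acts by a non-trivial linear character. Then the character of $F$ on $X$ is $\omega$ times a character.
\item\label{Free} Let $X\ne0$ be a module for $N_q\rtimes\GEN y$, over a field of characteristic different from $q$, on which $Y_q$ has no non-zero fixed points. Then $X$ contains a free $\GEN y$-module of rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
The non-central classes of $E_w$ are the sets $\{v\}\times\F_w$, which gives the first assertion.

\eqref{Classes} follows from the Schur-Zassenhaus Theorem, because $K$ permutes the reduced elements.

\eqref{Noncentral} holds because $C_K(x_q)$ intersects $K'=F'$ trivially.

\eqref{Fusion} It is enough to see that $LT=K$. If $r=4$ this is because the proper subgroups of $F$ are abelian. If $r$ is odd then $y\in L'$, so $x\in Z(N)$ and $F\le L$.

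\eqref{Factor} is Gallagher's Theorem \cite[Corollary~6.17]{Isa}, applied to a copy of $E_\ell$ whose center acts non-trivially.

\eqref{Free} We may extend the field and assume that the center of one copy of $E_q$ acts by a faithful character. Then all the linear characters of the abelian subgroup $U_q$ of that copy occur in $X$, as $U_q^*$ permutes their eigenspaces transitively. The group $\GEN y$ permutes the non-trivial ones freely.
\end{proof}

\section{The Zassenhaus Conjecture for $G$}\label{SecZC}

This section is devoted to the positive half of Theorem~\ref{main}.

\begin{proposition}\label{ZC}
The Zassenhaus Conjecture holds for $G$.
\end{proposition}

Fix a torsion element $u$ of $\V(\Z G)$. By \eqref{MRSW}, and since $u$ is arbitrary, it suffices to show that its partial augmentations are non-negative. Set
$$e=|u_K|\qquad\text{and}\qquad u(j)=u_Nu_K^j\quad(j\in\Z/e\Z).$$
As $K$ is cyclic-by-abelian, the image $\bar u$ of $u$ in $\Z K$ is rationally conjugate to some $k_0\in K$ \cite{CMR}. By \eqref{Orders}, $u_N$ maps to $1$ and $\GEN{u_K}$ maps injectively. So $e=|k_0|\le|F|$.

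Let $\XX$ be the set of reduced $x\in N$ such that $u_w$ and $x_w$ are conjugate in $\Z_wG$ for $w=p,\ell,q$. It is invariant under $x\mapsto x'$, and any two of its elements have $G$-conjugate $w$-parts. By \eqref{Orders} and \eqref{pAdic}, every class at which some $u(j)$ has non-zero partial augmentation contains an element $xk$ with $x\in\XX$, $k\in C_K(x)$ and $k^e=1$.

The next lemma is a variant of the inequalities of \cite{CW} which keeps track of $u_K$. Given a character $\chi$ of a subgroup of $G$ and a root of unity $\xi$, let $\chi_\xi(h)$ be the trace of $h_K$ on the $\xi$-eigenspace of $h_N$, in a representation affording $\chi$.

\begin{lemma}\label{Local}
Let $x\in\XX$ and $D=N_pN_\ell\,C_K(x_q)$. For every character $\chi$ of $D$ and every $\xi$ with $\xi^{p\ell}=1$, the map
$$j\mapsto\sum_{h^D}\var_{x_qh}(u(j))\,\chi_\xi(h)$$
is a character of $\Z/e\Z$.
\end{lemma}

\begin{proof}
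Let $M=\Z_qG$ be the module of $u$. Its restriction to $\GEN{u_q}\times G$ is the module of $x_q$, so \eqref{Brauer} applies to $M$ and $(u_q,x_q)$. Let $Q=C_{N_q}(x_q)$ and $U=\GEN{u_pu_\ell u_K}$. The Brauer quotient is free over $Q$. Hence it is a projective module for $Q\rtimes(U\times D)$, and so it is induced from the $q'$-group $U\times D$.

Induction multiplies the character value at $(v,h)\in U\times D$ by $|C_Q(h)|$, and $|C_G(x_qh)|=|C_Q(h)||C_D(h)|$. Thus $(v,h)\mapsto|C_D(h)|\var_{x_qh}(u_qv)$ is a character of $U\times D$. Multiplying by $\chi$ and taking $D$-fixed points, we find that
\begin{equation}\label{CharU}
v\mapsto\sum_{h^D}\var_{x_qh}(u_qv)\chi(h)\quad\text{is a character of }U.
\end{equation}

Let $v\in\GEN u$ and $w\in\{p,\ell\}$. We claim that the partial augmentations of $v_w^iv_{w'}$ are obtained by pushing forward those of $v$ along $g\mapsto g_w^ig_{w'}$. If $w\nmid i$ this follows from \eqref{Double}. If $w\mid i$, both lists are supported on $w$-regular classes. These inject into the classes of $G/N_w$, and $v$ and $v_{w'}$ have the same image in $\Z[G/N_w]$. This proves the claim.

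So the value of \eqref{CharU} at $(u_pu_\ell)^iu_K^j$ is $\sum_{h^D}\var_{x_qh}(u(j))\chi(h_N^ih_K)$. Multiplying by $\xi^{-i}$ and averaging over $i$ modulo $p\ell$ gives the lemma.
\end{proof}

Let $x\in\XX$ and $L=C_K(x)=C_K(x')$. If $x_\ell$ lies in $Y_\ell$ and its two components are different, let $\omega_x$ be the composition of the projection $L\to F$ with $\omega$. Otherwise let $\omega_x=1$. For a character $\theta$ of $L$ set
$$\varphi_x(j)=\sum_{k^L}\var_{xk}(u(j))\,\omega_x(k)\theta(k).$$
For a function $\varphi$ on $\Z/e\Z$, we write $\varphi\ge0$ if all its coefficients $\GEN{\varphi,\eta}$ with respect to the irreducible characters $\eta$ are non-negative rational numbers.

\begin{lemma}\label{Bound}
For every $x\in\XX$ and every $\theta$ we have $\varphi_x+\kappa\varphi_{x'}\ge0$ and $\kappa\varphi_x+\varphi_{x'}\ge0$.
\end{lemma}

\begin{proof}
We first choose a representation $W$ of $N_\ell\rtimes L$, affording $\omega_x$ on $L$, with the following property: each $G$-conjugate of $x_\ell$ acts as a scalar, and only the $N$-conjugates of $x_\ell$ act as the same scalar $\xi_\ell$ as $x_\ell$.

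If $x_\ell\in Y_\ell$ has equal components, $W$ is trivial. If $x_\ell\in Y_\ell$ has different components, then $L$ normalizes each copy of $E_\ell$. In this case $W$ is the representation defining $\omega$, applied to the first copy.

Otherwise let $v\ne0$ be the image of $x_\ell$ in $V_\ell\oplus V_\ell$, on which $K$ acts through $C_2\times F$. An element fixing $v$ also fixes $x_\ell$: if both components of $v$ are non-zero then $x_\ell$ is determined by $v$, and if one is zero then the element does not interchange the copies. We take $W=\zeta_\ell^{\mu}$, with $\mu$ as in Lemma~\ref{Separate}, extended trivially to $L$.

Let $\lambda$ be an $L$-invariant linear character of $N_p$, extended trivially to $L$. Let $\psi$ be the character of $D_1=N_pN_\ell L$ afforded by $\lambda\otimes W\otimes\theta$. We apply Lemma~\ref{Local} to $\chi=\Ind_{D_1}^D\psi$ and $\xi=\xi_p\xi_\ell$, where $\xi_p^p=1$. As $\chi_\xi$ is induced from $\psi_\xi$, Frobenius reciprocity shows that
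$$j\mapsto\sum_{h^{D_1}}[C_D(h):C_{D_1}(h)]\,\var_{x_qh}(u(j))\,\psi_\xi(h)$$
is a character. Let $O$ be the $\widehat T$-orbit of $x_p$. By the choice of $W$, the classes contributing to the sum are represented by the elements $h=ax_\ell k$ with $a\in O$, $\lambda(a)=\xi_p$ and $k$ running over the classes of $L$. For them $C_K(ax_\ell x_q)=L$, so $C_D(h)\le D_1$. Therefore
\begin{equation}\label{Sum}
\sum_{a\in O,\ \lambda(a)=\xi_p}\varphi_{ax_\ell x_q}\ge0.
\end{equation}
As $T$ is central in $K$, a summand equals $\varphi_x$ if $a$ is obtained from $x_p$ by an even number of sign changes, and $\varphi_{x'}$ if it is obtained by an odd number.

If some coordinate of $x_p$ is zero then $\varphi_x=\varphi_{x'}$, and we take $\lambda=1$ and $\xi_p=1$. Otherwise $L$ centralizes $N_p$, and we take $\lambda$ with value $\zeta_p$ on each of the $n_p$ components of $x_p$. After changing $i$ signs its value is $\zeta_p^{n_p-2i}$. For $\xi_p=1$, the two parities occur $M_{p,n_p}$ and $m_{p,n_p}$ times in \eqref{Sum}. This gives one of the two inequalities, and the other follows by interchanging $x$ and $x'$.
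\end{proof}

\begin{proof}[Proof of Proposition~\ref{ZC}]
By Lemma~\ref{Bound}, the coefficients of $\varphi_x$ are rational, $\varphi_x+\varphi_{x'}\ge0$, and
\begin{equation}\label{Size}
(\kappa-1)\GEN{\varphi_{x'},\eta}\ge-\GEN{\varphi_x+\varphi_{x'},\eta}\qquad\text{for all }x\in\XX\text{ and all }\eta.
\end{equation}
The coefficients of $\varphi_x$ add up to $\varphi_x(0)=\var_x(u_N)\omega_x(1)\theta(1)$. Hence $\var_x(u_N)+\var_{x'}(u_N)\ge0$ for every $x\in\XX$. As $x\mapsto x'$ induces an involution on classes and $u_N$ has augmentation $1$, these numbers are at most $2$. Summing \eqref{Size} over $\eta$ we get $(\kappa-1)\var_{x'}(u_N)\ge-2$, and so $\var_{x'}(u_N)\ge0$. Thus $u_N$ has a single non-zero partial augmentation.

We say that $u$ is \emph{critical} if, for some $x\in\XX$ with $\omega_x\ne1$, there is $k\in C_K(x)$ with $k^e=1$ whose $F$-component has order $r$.

\medskip
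\underline{The non-critical case.}
Let $x\in\XX$ and let $\theta$ be irreducible, so that $\theta(1)\le|F|$. Let $\delta=1$ if $\omega_x=1$ and $\delta=d$ otherwise. All the values of $\varphi_{x'}$ are algebraic integers divisible by $\delta$, and hence
$$e\GEN{\varphi_{x'},\eta}\in\delta\Z.$$
On the other hand, \eqref{Size}, \eqref{Window} and \eqref{Large} yield
$$e\GEN{\varphi_{x'},\eta}\ge-\frac{2e\,\omega_x(1)\theta(1)}{\kappa-1}>-\frac{2|F|^2\omega_x(1)}\beta>-\delta.$$
Therefore $\varphi_x\ge0$ for every $x\in\XX$. If $\var_x(u_N)=0$ then $\varphi_x=0$ for all $\theta$. As $\omega_x$ never vanishes, we obtain
\begin{equation}\label{Vanish}
\var_{xk}(u)=0\quad\text{for all }k\in C_K(x)\text{, whenever }\var_x(u_N)=0.
\end{equation}

It remains to consider the $\var_{xk}(u)$ for one $x\in\XX$ with $\var_x(u_N)=1$. If $L=C_K(x)$ is not abelian then $\var_{xk}(u)=\var_k(\bar u)\ge0$, by Proposition~\ref{Easy}.\eqref{Fusion}.

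If $L$ is abelian, we claim that $\left|\sum_{k\in L}\var_{xk}(u)\theta(k)\right|\le1$ for every linear character $\theta$ of $L$. For $\omega_x=1$ this follows from $\varphi_x\ge0$ and $\varphi_x(0)=1$. If $\omega_x\ne1$ then $x_\ell\in Z(N)$, so $x_q\notin Z(N)$ and $C_K(x_q)$ is abelian. Then $\theta$ extends to a linear character of $D/N_pN_\ell$, and the claim follows from Lemma~\ref{Local} with $\xi=1$. By Parseval's identity $\sum_k\var_{xk}(u)^2\le1$. Hence $u$ has a single non-zero partial augmentation.

\medskip
\underline{The critical case.}
By Proposition~\ref{Easy}.\eqref{Noncentral}, $\XX$ is contained in $Z(N)$. Hence it is a $\widehat T$-orbit, and $\XX=x^G\cup x'^G$ with $\var_x(u_N)=1$. If $x^G=x'^G$ then we conclude by Proposition~\ref{Easy}.\eqref{Fusion} as before.

Otherwise no basic involution fixes $x$. As they act on different direct factors of $N$, it follows that $C_K(x)=F$. Then
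$$\var_{xk}(u(j))+\var_{x'k}(u(j))=\var_k(\bar u^j)\qquad(k\in F).$$
In particular $k_0\in F$, and as $r\mid e$ we have $e=r$. Moreover
$$(\varphi_x+\varphi_{x'})(j)=(\omega\theta)(k_0^j).$$
It suffices to prove that the integers $b_k=\var_{x'k}(u)$ vanish.

If $j$ is not coprime with $r$ then $u(j)$ is not critical, so $\var_{x'k}(u(j))=0$ by \eqref{Vanish}. Together with \eqref{Double}, this shows that $\varphi_{x'}$ vanishes outside the generators of $\Z/r\Z$, and that on them it takes the constant value
$$\sigma=\sum_{k^F,\ k^r=1}b_k\,\omega(k)\theta(k).$$

Suppose that $r$ is odd. The coefficients of $\varphi_{x'}$ are $(r-1)\sigma/r$ at the trivial character and $-\sigma/r$ at the others. If $\theta$ is the regular character then $\sigma=b_1|F|\omega(1)$, and \eqref{Size} gives $(\kappa-1)|b_1|\le1$. Thus $b_1=0$. Now \eqref{Congruence} and \eqref{Double}, applied with $s=r$ and $g=x'^r$, give
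$$b_y\equiv\var_{x'}(u_N)=0\mod r.$$
Take $\theta=1$, so that $\sigma=b_y$. If $b_y\ge r$ then \eqref{Size} and \eqref{Mult} give $\kappa-1\le\beta$. If $b_y\le-r$ they give $(r-1)(\kappa-1)\le\beta+1$. Both contradict \eqref{Window}, and hence $b_y=0$.

Suppose that $r=4$. The coefficients of $\varphi_{x'}$ at the two real characters are $\sigma/2$ and $-\sigma/2$. Let $\theta$ be the irreducible character of degree $2$, or the sum of the four linear characters. By \eqref{Omega}, $\sigma$ is respectively $2\ell^3(\ell b_1+b_J)$ or $4\ell^3(\ell b_1-b_J)$. In both cases \eqref{Size} gives $\beta|\sigma|/2\le4\ell^4$. As $\beta>4\ell$, this forces $\sigma=0$, so $b_1=b_J=0$.

Let $k_1,k_2,k_3$ represent the classes of elements of order $4$ of $F$. By \eqref{Congruence} and \eqref{Double}, with $s=2$ and $g=x'^2J$,
$$b_{k_1}+b_{k_2}+b_{k_3}\equiv\var_{x'J}(u(2))=0\mod2.$$
For a suitable linear character $\theta$ we have $|\sigma|=\ell(|b_{k_1}|+|b_{k_2}|+|b_{k_3}|)$, which is a multiple of $2\ell$. If it is not zero then \eqref{Size} and \eqref{Mult} give $(\kappa-1)\ell<\beta\ell$, contradicting \eqref{Window}. Thus all the $b_k$ vanish.
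\end{proof}

\section{Proof of Theorem~\ref{main}}\label{SecProof}

Let $A=\GEN c$ be cyclic of order $r$ and let $\GG=G\times A$. Set $\tilde c=1$ if $r$ is odd and $\tilde c=c^{-1}$ if $r=4$. Let $x\in Z(N)$ have all its coordinates in $\F_p^{n_p}$ and $\F_q^{n_q}$ equal to $1$, and components $(1,0)$ in $Y_\ell=\F_\ell^2$ and $Y_q=\F_q^2$. Its stabilizer in $\widehat T$ is trivial, so $x$ and $x'$ are not conjugate in $G$.

Let $\GEN z$ be cyclic of order $p\ell qr$ and let $\Gamma=\GEN z\times\GG$. For $g\in\GG$ of order dividing $|z|$, the module of $g$ in the sense of \eqref{Double} is the permutation module on the cosets of $\GEN{(z,g)}$. Let $\pi_g$ be its character and set
$$\Theta=\pi_{xy}+(\pi_{x'yc}-\pi_{xyc})-(\pi_{x'y\tilde c}-\pi_{xy\tilde c}).$$
We will show that $\Theta$ is the character of a torsion element of $\V(\Z\GG)$. Let $f$ be the central idempotent of $\Q\GG$ obtained by averaging the elements of $Y_\ell Y_q$.

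\begin{lemma}\label{LocalUnits}
For every prime $w$ there is $y_{(w)}\in\Z_w\GG$, commuting with $x$, such that $y_{(w)}^r=1$, $y_{(w)}f=yf$ and the character of $xy_{(w)}$ is $\Theta$. Moreover, every irreducible constituent of $\pi_{xy}$ is a constituent of $\Theta$.
\end{lemma}

\begin{proof}
Let $N_0$ be the Hall $w'$-subgroup of $N$. Write $x=x_*x_0$ and $z_N=z_*z_0$, where $x_*,z_*$ are the $w$-parts and $x_0,z_0$ the $w'$-parts. Recall that $z=z_Nz_K$ with $|z_K|=r$. Let $\widehat T_0$ be generated by the basic involutions which act non-trivially on $N_0$, and let $T_0=\widehat T_0\cap T$. Replacing $x'$ by a $T$-conjugate does not change $\Theta$. So we may assume that $x'=x_*x_0^t$ with $t\in\widehat T_0$ odd. Set
$$B=\GEN{z_0}\times Z(N_0)\qquad\text{and}\qquad\Gamma_0=\GEN{z_0}\times\GEN{z_K}\times N_0F\times A.$$
Then $B$ is a central $w'$-subgroup of $\Gamma_0$.

For a $\Z_wB$-lattice $\Lambda$ and $g\in F\times A$ with $g^r=1$, let $X_g(\Lambda)$ be obtained by letting $(z_K,g)$ act trivially on $\Lambda$ and inducing to $\Gamma_0$. For a $\Z_w\Gamma_0$-lattice $R$, let $R^\uparrow$ be obtained by letting $(z_*,x_*)$ act trivially and inducing to $\Gamma$. By Mackey's formula, the restriction of $X_g(\Lambda)$ to $\Gamma_1=\GEN{z_0}\times N_0F\times A$ is projective and independent of $g$. Similarly, the restriction of $R^\uparrow$ to $\GEN{z_N}\times\GG$ only depends on the restriction of $R$ to $\Gamma_1$.

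The module of $xg$ is $X_g\big(\Ind_{\GEN{(z_0,x_0)}}^B\Z_w\big)^\uparrow$, and likewise for $x'g$. The isomorphism type of $X_g(\Lambda)^\uparrow$ is not altered by conjugating $\Lambda$ by $T_0$. Choose one $\Lambda$ in each $T_0$-orbit of irreducible $\Z_wB$-lattices. Let $\nu$ and $\nu'$ be the numbers of irreducible summands in that orbit of $\Ind_{\GEN{(z_0,x_0)}}^B\Z_w$ and of $\Ind_{\GEN{(z_0,x_0^t)}}^B\Z_w$, respectively. Then the module of $xy$ is $\bigoplus_\Lambda(X_y(\Lambda)^\nu)^\uparrow$, and $\Theta$ is obtained by applying $\uparrow$ to the sum over $\Lambda$ of the virtual lattices
\begin{equation}\label{Virtual}
\nu X_y(\Lambda)+(\nu'-\nu)\big(X_{yc}(\Lambda)-X_{y\tilde c}(\Lambda)\big).
\end{equation}

Set $(Y,\kappa_0)=(Y_\ell,\kappa)$ if $w=q$ and $(Y,\kappa_0)=(Y_q,\kappa(q,n_q))$ otherwise. We claim that
\begin{equation}\label{Ratio}
|\nu'-\nu|\le(\kappa_0-1)\nu,\qquad\text{and}\qquad\nu'=\nu\ \text{ if $Y$ acts trivially on }\Lambda.
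\end{equation}
Indeed, decompose the lattices into linear characters $\xi\times\lambda$ of $B$. Up to a common positive factor, the contributions of the $T_0$-orbit of $\xi\times\lambda$ to $\nu$ and $\nu'$ are the numbers of even and of odd $s\in\widehat T_0$ with $\xi(z_0)\lambda(x_0^s)=1$. They coincide if a basic involution in $\widehat T_0$ fixes $\lambda$, and this happens when $\lambda$ is trivial on $Y$.

Suppose that no basic involution in $\widehat T_0$ fixes $\lambda$ and that $w=q$. Fix the part of $s$ acting on $N_\ell$. Each sign change in $N_p$ adds a generator of $\Z/p\Z\times\Z/2\Z$ to the pair formed by the $p$-part of $\lambda(x_0^s)$ and the parity of $s$. By Lemma~\ref{Griggs}, the two counts are either both zero or both in $[m_{p,n_p},M_{p,n_p}]$. For $w\ne q$ argue in the same way with the sign changes in $\F_q^{n_q}$. Hence $\nu'\le\kappa_0\nu$ and $\nu\le\kappa_0\nu'$, and \eqref{Ratio} follows.

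We now find a $\Z_w\Gamma_0$-lattice $R_\Lambda$, projective over $\Gamma_1$, with the same character as \eqref{Virtual}. If $\nu=\nu'$ we take $X_y(\Lambda)^\nu$. So assume that $\nu\ne\nu'$. Then $\nu>0$ and $Y$ has no non-zero fixed points on $\Lambda$ or on its reduction modulo $w$.

\medskip
\underline{The primes $w\ne q$.}
The lattice $\Pi=\Ind_B^{\Gamma_0}\Lambda$ is projective, and its number of indecomposable summands is at most $[\Gamma_0:B]\le r^2|F||V_\ell|^2|V_q|^2$. By Proposition~\ref{Easy}.\eqref{Free} and \eqref{Robinson}, each of them is a direct summand of $\Ind_{\GEN{(z_K,y)}}^{\Gamma_0}\Z_w$. Hence it is a direct summand of the $\Lambda$-isotypic part of this lattice, which is $X_y(\Lambda)$. By \eqref{Ratio} and \eqref{Window} we have $[\Gamma_0:B]\,|\nu'-\nu|<\nu$. Thus
$$X_y(\Lambda)^\nu\cong X_y(\Lambda)\oplus\Pi^{|\nu'-\nu|}\oplus R'$$
for some $R'$.

Let $\Omega_g$ be the kernel of the natural epimorphism $\Pi\to X_g(\Lambda)$. It is projective over $\Gamma_1$. We obtain $R_\Lambda$ by replacing each of the displayed copies of $\Pi$ by $X_{yc}(\Lambda)\oplus\Omega_{y\tilde c}$ if $\nu'>\nu$, and by $X_{y\tilde c}(\Lambda)\oplus\Omega_{yc}$ if $\nu'<\nu$. One copy of $X_y(\Lambda)$ is left untouched, which proves the last statement of the lemma.

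\medskip
\underline{The prime $w=q$.}
Now $\Gamma_0$ is a $q'$-group, so we only have to check that \eqref{Virtual} has non-negative multiplicities. Let $\chi$ be an irreducible character of $N_0F$ which is non-trivial on $Y_\ell$, and let $\psi$ be a linear character of $A$. By Frobenius reciprocity, it is enough to show that
$$j\mapsto\chi(y^j)\Big(\nu+(\nu'-\nu)\big(\psi(c)^j-\psi(\tilde c)^j\big)\Big)$$
is a character of $\Z/r\Z$. By Proposition~\ref{Easy}.\eqref{Factor} we may replace $\chi$ by $\omega$. As $\psi(c)^j=\psi(\tilde c)^j$ for $j$ not coprime with $r$, the function becomes
$$j\mapsto\nu\,\omega(y^j)+(\nu'-\nu)\,\omega(y)\big(\psi(c)^j-\psi(\tilde c)^j\big).$$
We may assume that $\psi(c)\ne\psi(\tilde c)$. By \eqref{Ratio} and \eqref{Window} we have $-\nu\le\nu'-\nu\le(\beta+1)\nu$. If $r$ is odd then, by \eqref{Mult}, the two coefficients affected by the second summand are
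$$\nu(\beta+1)-(\nu'-\nu)\ge0\qquad\text{and}\qquad\nu\beta+(\nu'-\nu)\ge0.$$
If $r=4$ then $\{\psi(c),\psi(\tilde c)\}=\{\pm\zeta_4\}$, and both coefficients are at least $\nu(\beta+1)\ell-|\nu'-\nu|\ell\ge0$. So $R_\Lambda$ exists.

\medskip
In all cases $M=\bigoplus_\Lambda R_\Lambda^\uparrow$ has character $\Theta$. The restrictions of $R_\Lambda$ and $X_y(\Lambda)^\nu$ to $\Gamma_1$ are projective with the same character, and so they are isomorphic. Hence $M$ is isomorphic over $\GEN{z_N}\times\GG$ to the module $\Z_w\GG$ of $xy$. We choose the isomorphism to be the identity on the summands with $\nu=\nu'$. Through it, $z_K$ acts on $\Z_w\GG$ as left multiplication by an element $y_{(w)}$ commuting with $x$. By \eqref{Ratio}, $f$ annihilates the other summands, and thus $y_{(w)}f=yf$.
\end{proof}

\begin{proposition}\label{Global}
$\Theta$ is the character of a torsion element $u$ of $\V(\Z\GG)$.
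\end{proposition}

\begin{proof}
By Lemma~\ref{LocalUnits}, $\Theta$ is a character. Being an integral combination of permutation characters, it is afforded by a $\Q\Gamma$-module $M$. Comparing characters, $M$ is isomorphic to the module $\Q\GG$ of $xy$ over $\GEN{z_N}\times\GG$, and their $f$-components are isomorphic over $\Gamma$. So there is $y_{(0)}\in\Q\GG$ with the properties of the $y_{(w)}$ in Lemma~\ref{LocalUnits}. For all but finitely many $w$ we have $y_{(0)}\in\Z_w\GG$, and for those primes we replace $y_{(w)}$ by $y_{(0)}$.

Let $\mathcal A$ be the centralizer of $x$ in $\Q\GG(1-f)$, a semisimple algebra. The modules of $xy_{(0)}$ and $xy_{(w)}$ are isomorphic over $\Q_w$, and $y_{(0)}f=y_{(w)}f$. Hence there are units $b_w$ of $\Q_w\otimes\mathcal A$, almost all trivial, with
$$(f+b_w)^{-1}y_{(0)}(f+b_w)=y_{(w)}.$$

The simple $\C\otimes\mathcal A$-modules are the non-zero eigenspaces of $x$ in the simple $\C\GG(1-f)$-modules. Each is a sum of $Z(N)$-isotypic components on which $Y_\ell$ or $Y_q$ acts non-trivially. By statements \eqref{Factor} and \eqref{Free} of Proposition~\ref{Easy}, every $r$-th root of unity is an eigenvalue of $y$ on it. By the last statement of Lemma~\ref{LocalUnits}, the same is true for $y_{(0)}$.

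This has two consequences. First, since $r\ge3$, no simple component of $\mathcal A$ is a quaternion algebra. Second, the idempotent $f_1=\frac1r(1-f)\sum_{j=1}^ry_{(0)}^j$ is non-zero in every simple component. For a unit $a$ of $f_1(\Q_w\otimes\mathcal A)f_1$, the unit $a+(1-f-f_1)$ commutes with $y_{(0)}$ and has the same reduced norm as $a$. By \eqref{Strong}, after multiplying $b_w$ on the left by such a unit we may assume that it has reduced norm $1$.

By \eqref{Strong} again, there is a unit $b$ of $\mathcal A$ with $f+b\in(f+b_w)(\Z_w\GG)^\times$ for every $w$. Then $u=(f+b)^{-1}xy_{(0)}(f+b)$ lies in $\Z_w\GG$ for every $w$, and so in $\Z\GG$. It has finite order and character $\Theta$, and its augmentation is $1$ because $uf=xyf$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cyclotomic}]
By Proposition~\ref{ZC}, $G$ satisfies the Zassenhaus Conjecture. Let $u$ be as in Proposition~\ref{Global} and let $a=c\tilde c^{-1}\ne1$. As $A$ is central in $\GG$, the unit $v=u\tilde c^{-1}$ has finite order. By \eqref{Double}, it has the same partial augmentations as
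$$xy\tilde c^{-1}+x'ya-xya-x'y+xy.$$
Let $H$ be a finite group with an element of order $r$, and embed $A$ in $H$. Among the five displayed group elements, only $x'y$ itself is conjugate to $x'y$ in $G\times H$. Thus $v$ has partial augmentation $-1$ at this class of $G\times H$, and it is not rationally conjugate to a group element. This proves Theorem~\ref{main}, and with it Theorem~\ref{classification}.

Finally, every $n\ge3$ has a divisor $r$ which is an odd prime or $4$. The homomorphism $\Z\GG\to\Z[\zeta_n]G$ which fixes $G$ and maps $c$ to $\zeta_r$ sends $u$ to a torsion unit of augmentation $1$. Its partial augmentation at $x'y$ is $\zeta_r-1$ if $r$ is odd and $2\zeta_4$ if $r=4$. Hence it is not conjugate in $\C G$ to an element of $G$, which proves Theorem~\ref{cyclotomic}.
\end{proof}

\end{document}
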